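\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Parity and gaps in the excess degree of polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The excess degree of a $d$-polytope is $2f_1-df_0$. Pineda-Villavicencio, Wang and Yost showed that it avoids the range $[d+3,2d-7]$, and expected it to avoid $2d-5$ when $d\ge9$. We prove this as one case of a theorem valid in every dimension: if $k\ge0$ is least such that the excess degree is at most $k(d+k+1)$ and has the parity of $kd$, then the excess degree is at least $k(d-k-1)$. We also find a second family of gaps, just above $k(d-k-1)$. Together with constructions, this determines all possible excess degrees for $d\le36$, apart from one value in each of dimensions 13 and 15. In general, the largest gap is $d^{3/2}+O(d^{5/4})$ for odd $d$, and $d^{3/2}/\sqrt2+O(d^{5/4})$ for even $d$.
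\end{abstract}
\maketitle

\section{Introduction: levels and gaps}

Which pairs $(f_0,f_1)$ are the numbers of vertices and edges of a $d$-polytope? This has been studied one dimension at a time \cite{Gru,KM,PUY18,AA}. We consider all $d\ge3$ at once, and ask which lines $2f_1-df_0=n$ contain such a pair. Our terminology follows \cite{Gru,Zie}.

The \emph{excess degree} of a vertex $v$ of a $d$-polytope $P$ is $\xi(v)=\deg v-d$, and $v$ is \emph{simple} if this is zero. The excess degree of $P$ is
\[\xi(P)=\sum_v\xi(v)=2f_1-df_0.\]
Let $\Xi(d)$ be the set of its values. Call an integer $n\ge0$ \emph{eligible} unless $d$ is even and $n$ is odd. A \emph{gap} is an eligible integer outside $\Xi(d)$.

Pineda-Villavicencio, Ugon and Yost \cite{PUY18} excluded the range $[1,d-3]$, and also $d-1$ for $d\ge7$. They showed that there are no gaps from $d\sqrt{2d}$ onwards, and none from $d\sqrt d$ onwards if $d$ is even. Pineda-Villavicencio, Wang and Yost \cite{PWY} then excluded the range $[d+3,2d-7]$, and also $d+1$ for $d\ge9$. In their final section they state the expectation that $2d-5$ occurs only for $d=3,5,7$.

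A $d$-polytope with $d+k+1$ vertices has excess degree between $k(d-k-1)$ and $k(d+k+1)$, with the parity of $kd$. This suggests defining the \emph{level} of an eligible $n$ as the least $k\ge0$ such that $n\equiv kd\pmod2$ and $n\le k(d+k+1)$. We then define the integer $\Delta$ by
\[n=k(d-k-1)+2\Delta .\]
Our results, which make no assumption about the number of vertices, are as follows.
\begin{enumerate}[(i)]
\item If $\Delta<0$, then $n$ is a gap (Theorem~\ref{main}).
\item If $1\le\Delta\le k-3$, then $n$ is a gap, except possibly when $(d,n)$ is $(13,34)$ or $(15,42)$ (Theorem~\ref{main}).
\item There are no other gaps of level at most 7, and no other gaps at all if $d\le36$. Every gap satisfies $\Delta<k(\sqrt{6k}+4)$ (Theorem~\ref{main}).
\item Put $\kappa=\sqrt d$ for odd $d$, and $\kappa=\sqrt{d/2}$ for even $d$. There are $\frac23\kappa^3+O(d^{5/4})$ gaps, and the largest is $\kappa d+O(d^{5/4})$ (Corollary~\ref{asymptotics}).
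\end{enumerate}

For even $d$, (i) excludes everything strictly between $j(d+j+1)$ and $(j+1)(d-j-2)$, for each $j\ge0$. For odd $d$, it excludes every number with the parity of $j$ strictly between $j(d+j+1)$ and $(j+2)(d-j-3)$. The cases $j\le1$ contain all the exclusions quoted above. They also exclude every odd number strictly between $d+2$ and $3d-12$, and in particular $2d-5$ for $d\ge9$.

Part (ii) shows that the interval from $k(d-k-1)$ to $k(d+k+1)$ is not filled, even allowing for parity. Its first case is $4d-18$, for odd $d\ge17$.

To illustrate (iii), the gaps for $d=17$ are exactly
\[1,\dots,14,\quad16,\quad18,\quad20,\dots,27,\quad29,\ 31,\ 33,\ 35,\ 37,\quad42,\ 44,\ 46,\quad50;\]
the last nine are not covered by \cite{PUY18,PWY}. Also $11\in\Xi(7)$, a case left open in \cite{PUY18}.

Part (iv) is analogous to a theorem of Bj\"orner and Linusson \cite{BL} on the numbers of vertices of simple polytopes.

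We show that a polytope of low excess degree looks, near its nonsimple vertices, like a few polytopes with few vertices fitted together. Two ideas come from \cite{PWY}: applying the lower bound theorem inside vertex figures, and exploiting the concurrence of edges that leave a simplex face. After preliminaries in \S2, we construct the pieces in \S3 and fit them together in \S4. This gives an exact formula for the excess degree in \S5. One small case is treated in \S6, the main theorem is proved in \S7, and \S8 records what is left open.

\section{Face figures and weights}

We identify an $e$-polytope $P$ with the pointed cone over it in $\R^{e+1}$. A vertex is then a ray, which we name by one of its nonzero vectors. The \emph{face figure} $P/F$ is the image of $P$ in $\R^{e+1}/\operatorname{span}F$. Its vertices correspond to the \emph{covers} of $F$, that is, the faces containing $F$ whose dimension is one greater. Put $g(P)=f_0(P)-\dim P-1$, so that $\xi(v)=g(P/v)$. We write $\xi_F(v)$ for the excess degree of $v$ in a face $F$.

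\begin{rmk}\label{basic}
\begin{enumerate}[(i)]
\item A vertex $v$ has exactly $g(P)-\xi(v)$ non-neighbours, and a facet omits at most $g(P)+1$ vertices. In particular $g(P/G)\le g(P/F)$ whenever $F\subseteq G$.
\item Applying this to $P/v$, there are exactly $\xi(v)-g(P/vu)$ other edges at $v$ with which the edge $vu$ spans no 2-face. A facet through $v$ omits at most $\xi(v)+1$ neighbours of $v$.
\item A 2-face containing two nonadjacent vertices $y,z$ is the smallest face containing them. So there are at most two vertices $u$ such that $uy$ and $uz$ are edges spanning a 2-face, and if there are two, they are nonadjacent.
\end{enumerate}
\end{rmk}

Let $M(a,b)$ be the $b$-fold pyramid over the $a$-dimensional simplicial prism.

\begin{theorem}[{\cite[Theorem 7 and \S5]{PUY19}}]\label{lbt}
Let $P$ be an $e$-polytope with $g=g(P)\le e-1$. Then $\xi(P)\ge g(e-1-g)$, with equality only for $M(g+1,e-g-1)$. If $g\ge3$ and equality fails, then $\xi(P)\ge g(e-1-g)+2(g-2)$.
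\end{theorem}

The first inequality holds trivially for larger $g$. We also use Balinski's theorem, that the graph of an $e$-polytope is $e$-connected, and the $g$-theorem \cite[\S8.6]{Zie}. By the latter, the numbers of vertices of simple $e$-polytopes are exactly the sums
\begin{equation}\label{gthm}
\sum_{0\le i\le e/2}\gamma_i(e+1-2i),
\end{equation}
where $(\gamma_i)$ is an $M$-sequence. In an $M$-sequence $\gamma_0=1$, and $\gamma_{i+1}\le\gamma_i$ whenever $i\ge1$ and $\gamma_i\le1$. Every sequence with $\gamma_0=1$ and $\gamma_1\ge\gamma_2\ge\dots\ge0$ is an $M$-sequence.

We must count both the excess degree of a polytope and the vertices of some of its vertex figures. To do both at once, fix $\eps\in\{0,1\}$. Define the \emph{weight} of a face $F$ of an $e$-polytope $P$ as $w(F)=g(P/F)+\eps$, and put
\[\omega(P)=\sum_vw(v)=\xi(P)+\eps f_0(P),\qquad D=e+3\eps .\]

\begin{lemma}\label{covers}
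Let $F$ be a nonempty face, and $\sigma=\dim F+1$.
\begin{enumerate}[(i)]
\item The weights of the covers of $F$ sum to at least $w(F)(D-\sigma-1-w(F))$. Hence, if $w(F)>0$, at least $D-\sigma-1-w(F)$ covers have positive weight.
\item Each vertex $v$ of $F$ has $w(v)\ge w(F)+\xi_F(v)$. If $F$ is a simplex, then $w(v)\ge w(F)+\sum_G\xi_G(v)$, summed over the covers $G$ of $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $g=g(P/F)$ and $c=\dim P/F=e-\sigma$. By Theorem~\ref{lbt} the sum is at least $g(c-1-g)+\eps(c+1+g)$, which is the stated number. No cover has weight above $w(F)$.

(ii) There are $e-\dim F+g(P/F)$ covers, any two of which meet in $F$. In a cover $G$, the vertex $v$ has $1+\xi_G(v)-\xi_F(v)\ge1$ neighbours outside $F$. Add these to its neighbours in $F$.
\end{proof}

For an integer $t\ge0$, put $s=D-t-1$ and $T=(t+1)(s-1)$. We call $P$ \emph{$(\eps,t)$-light} if
\[D\ge3t+4-\eps\qquad\text{and}\qquad\omega(P)<T.\]
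Then $s\ge2t+3-\eps$, and
\begin{equation}\label{concave}
x(D-1-x)\ge T\qquad\text{for }t+1\le x\le s-1 .
\end{equation}
A vertex is \emph{small} if $1\le w(v)\le t$, and \emph{large} if $w(v)\ge s$. There are at most $t$ large vertices.

\begin{lemma}\label{light}
Let $P$ be $(\eps,t)$-light.
\begin{enumerate}[(i)]
\item Every vertex of positive weight is small or large.
\item If $L$ is large, then $P/L$ is $(1,t')$-light, where $t'=t+1-2\eps$. Its parameter $s'$ equals $s+1-\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Lemma~\ref{covers}(i), $v$ and its neighbours have total weight at least $w(v)(D-1-w(v))$. Apply \eqref{concave}.

(ii) Here $D'=D+2-3\eps\ge3t'+3$. The total weight of $P/L$ is at most $\sum(1+\xi(u))$, summed over the neighbours $u$ of $L$. If $\eps=0$, this is at most $e+\xi(P)<e+T=(t+2)s$. If $\eps=1$, it is at most $\omega(P)-s<t(s-1)$.
\end{proof}

The vertex figure of a large vertex is always given these parameters.

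\section{Cores and models}

Throughout this section and the next, $P$ is an $(\eps,t)$-light $e$-polytope. Call a simplex face \emph{good} if it has positive weight and all its vertices are small. A \emph{core} is a good face with at least $s$ vertices. We identify a simplex with its vertex set.

\begin{lemma}\label{cores}
Every small vertex $v$ lies in a core.
\end{lemma}
\begin{proof}
First we show that $v$ lies in a good face with more than $t$ vertices. Suppose not. Let $G_0$ be a maximal face of positive weight containing $v$, and let $\rho=w(G_0)\le t$. By Lemma~\ref{covers}(i), $\dim G_0\ge D-2-\rho\ge s-1$. We construct faces $G_0\supset G_1\supset\dots\supset G_{s-1}\ni v$, each a facet of its predecessor, such that the vertices in $G_i\setminus G_{i+1}$ have total weight at least $s-i$.

If $G_i$ has a large vertex, take a facet through $v$ which omits it. Otherwise let $S$ be a maximal simplex face of $G_i$ containing $v$. It is good, so $2\le|S|\le t$. Choose $u\in S\setminus\{v\}$, and a facet $G_{i+1}$ of $G_i$ containing $S\setminus\{u\}$ but not $u$. In $G_i$, the face $S$ has at least $\dim G_i+1-t$ covers $G$, and none is a simplex. Each either has a vertex outside $S\cup G_{i+1}$, or is a pyramid with apex $u$, in which case $\xi_G(u)\ge1$. By Lemma~\ref{covers}(ii), applied in $P$ and then in $G_i$, the total weight of $G_i\setminus G_{i+1}$ is at least $\rho+\dim G_i+1-t\ge s-i$.

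Including $v$, we obtain $\omega(P)\ge\binom{s+1}2>T$, a contradiction.

So $v$ lies in a maximal good face $S$ with $\sigma=|S|>t$. Suppose that $\sigma<s$. We claim that every cover $G$ of $S$ with positive weight satisfies
\[\sum_{z\in G\setminus S}w(z)+\sum_{u\in S}\xi_G(u)\ge\sigma .\]
If $G$ is a simplex, its new vertex is large, and the claim holds. Otherwise $j=g(G)\ge1$, and by Lemma~\ref{covers}(ii) the left side is at least $j+1+\xi(G)$. This suffices if $j\ge\sigma-1$. For smaller $j$, it is at least $1+j(\sigma-j)\ge\sigma$ by Theorem~\ref{lbt}. Summing over these covers and using Lemma~\ref{covers},
\[\omega(P)\ge\sigma w(S)+\sigma\bigl(D-\sigma-1-w(S)\bigr)=\sigma(D-1-\sigma),\]
contrary to \eqref{concave}.
\end{proof}

Say that an $e$-polytope $Z\supseteq P$ \emph{agrees} with $P$ at $u$ if $u$ is a vertex of both and $Z/u=P/u$. The faces of $P$ and of $Z$ through $u$ then correspond, with the same spans and the same figures. In particular each edge of $P$ at $u$ extends to an edge of $Z$. Since distinct edges of $Z$ can meet only in a vertex, we have the following.

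\begin{rmk}\label{twoedges}
If $Z$ agrees with $P$ at two neighbours of a vertex $y$ of $P$, then $y$ is a vertex of $Z$.
\end{rmk}

The \emph{model} $Z(S)$ of a core $S$ is the cone defined by the inequalities of those facets of $P$ which meet $S$. It is pointed, since the facet hyperplanes through two different vertices intersect only in the origin. So it is an $e$-polytope. It contains $P$ and agrees with $P$ at each vertex of $S$, and each of its facets meets $S$. The \emph{rank} of a model $Z$ is $r(Z)=g(Z)+\eps$. No vertex of $Z$ has weight in $Z$ above $r(Z)$.

For example, in high dimensions a prism over $M(2,d-3)$ has two models when $\eps=0$. Each is a pyramid over one base of the prism, with apex at infinity.

We will twice use the following inequality, valid for $1\le\tau\le t$ and $i\ge1$:
\begin{equation}\label{aux}
\tau(s-1+i-\tau)+\max\{i-\tau,0\}(s-1-\tau)\ge i(s-1).
\end{equation}
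It is an equality for $i\ge\tau$, and otherwise the difference is $(\tau-i)(s-1-\tau)$.

\begin{lemma}\label{models}
Let $S$ be a core, $Z=Z(S)$ and $r=r(Z)$. Let $u$ be a vertex of $S$ of greatest weight $\tau$, and put $\theta=\xi(u)=\tau-\eps$.
\begin{enumerate}[(i)]
\item Each vertex of $Z$ outside $S$ is adjacent to all but at most $\theta$ vertices of $S$.
\item $\sum_{v\in S\setminus\{u\}}\bigl(w(v)-w(uv)\bigr)\ge(r-\tau)(s-1-\tau)$.
\item $\tau\le r\le t$. Consequently $Z$ has at most $t+2+r-4\eps$ vertices outside $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work in $Z$, where the vertices of $S$ are pairwise adjacent. Note that $|S|\ge2\theta+3$. Let $z\notin S$ be a vertex with a neighbour in $S$. Let $A$ be the set of its neighbours in $S$, and put $a=|A|$ and $Y=S\setminus A$. Call $(v,y)\in A\times Y$ \emph{flat} if $vy$ and $vz$ span a 2-face. By Remark~\ref{basic}, each $v$ lies in at most $\theta$ pairs which are not flat, and each $y$ lies in at most one flat pair. Hence
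\[(a-1)|Y|\le a\theta .\]

Suppose that $A=\{v\}$, and take a facet containing $z$ but not $v$. It meets $S$, so it contains at least $|S|-\theta-1>\theta$ vertices of $Y$. One of them, $y$, forms a flat pair with $v$. But then the smallest face containing $y$ and $z$ contains $v$, which is impossible. If $2\le a\le\theta+1$, then $|S|\le a+\theta+\theta/(a-1)\le2\theta+2$, which is also impossible. So $a\ge\theta+2$, and therefore $|Y|\le\theta$.

Let $j$ be the number of such vertices $z$ which are not adjacent to $u$. Each has at least $s-\tau$ neighbours $v\in S$, and for all but at most one of these, $vu$ and $vz$ span no 2-face. By Remark~\ref{basic}(ii), the sum in (ii) is at least $j(s-1-\tau)$. Lemma~\ref{covers}(i), applied to $u$ in $P$, now gives
\[\omega(P)\ge\tau(D-1-\tau)+j(s-1-\tau).\]
If $\tau+j\ge t+1$, this is at least $T$, by \eqref{aux} with $i=t+1$. So $\tau+j\le t$.

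Thus $S$ and its neighbours make up $e+1+\theta+j$ vertices, of which at most $e+1+t-s<e$ lie outside $S$. By Balinski's theorem $Z$ has no other vertices. Hence $r=\tau+j$, and all the assertions follow, using $e=s+t+1-3\eps$.
\end{proof}

\begin{lemma}\label{recognise}
Let $Z$ be a model. Alternatively, if $\eps=1$, let $Z\supseteq P$ be any $e$-polytope with $g(Z)<t$ which agrees with $P$ at $g(Z)+t+2$ or more vertices. Let $v$ be a common vertex of $P$ and $Z$ which is not large. Then $Z$ agrees with $P$ at $v$, and $Z=Z(S')$ for every core $S'$ containing $v$.
\end{lemma}
\begin{proof}
If $Z=Z(S)$, put $U=S$, and note that $|U|\ge g(Z)+t+3$. Otherwise let $U$ be the set of vertices at which $Z$ agrees with $P$.

If $v\notin U$, then $v$ is adjacent in $Z$, and hence in $P$, to at least $t+2$ vertices of $U$. A facet of $P$ through $v$ omits at most $t+1$ of them. So it meets $U$, and its inequality holds on $Z$. This proves agreement at $v$.

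Suppose that a second vertex of $S'$ is a vertex of $Z$. By the first part and Remark~\ref{twoedges}, $Z$ agrees with $P$ at every vertex of $S'$. Every facet of $Z$ omits at most $t+1<s$ vertices, and so meets $S'$. Hence $Z=Z(S')$.

Otherwise the edges of $S'$ at $v$ extend to edges of $Z$ which end at $|S'|-1$ distinct points outside $P$. Then
\[|U|+|S'|-1\le f_0(Z)=s+t+2-3\eps+g(Z).\]
This is impossible if $\eps=1$. If $\eps=0$, it forces $|S|=|S'|=s$, and the vertices of $S$ are the only vertices of $Z$ lying in $P$. In particular $S\cap S'=\{v\}$, and no vertex of $P$ outside $S$ has two neighbours in $S$. By Lemma~\ref{covers}(i), each $y\in S\setminus\{v\}$, together with its neighbours outside $S$, has total weight at least
\[w(y)+\bigl(D-2-w(y)\bigr)-(s-1)=t.\]
These $s-1$ sets are disjoint from each other and from $S'$. So $\omega(P)\ge t(s-1)+s>T$, a contradiction.
\end{proof}

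Thus each small vertex of $P$ is a vertex of exactly one model. We call the set of small vertices of $P$ which are vertices of $Z$ the \emph{cloud} of $Z$. By Remark~\ref{twoedges}, a small vertex has at most one neighbour in each cloud other than its own. Each cloud and each large vertex has total weight at least $s$, so there are at most $t$ of these objects altogether.

\section{How the models fit together}

For a large vertex $L$, let $m(L)+1$ be the number of models of $P/L$.

\begin{lemma}\label{budget}
Every large vertex has $m(L)\ge1$, and $\sum_Zr(Z)+\sum_Lm(L)\le t$.
\end{lemma}
\begin{proof}
If $P/L$ had at most one model, it would have at most $e+t'-1$ small vertices and $t'$ large ones. Then $w(L)\le2t'-1+\eps<s$. So $m(L)\ge1$.

A small vertex of $P/L$ and its neighbours make up at least $e$ vertices, including at most one from each of the $m(L)$ other clouds. Hence $f_0(P/L)\ge e+m(L)(s-1)$, and $w(L)\ge m(L)(s-1)$.

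Let $N\le t$ be the number of models and large vertices of $P$. If the inequality fails, we can assign an integer $i$ to each of them, with $1\le i\le r(Z)$ or $1\le i\le m(L)$ respectively, so that these integers sum to $t+1$. Then each $i\le t+2-N$. A large vertex has weight at least $i(s-1)$. For a model, take $u$ and $\tau$ as in Lemma~\ref{models}. At most $N-1$ edges of positive weight at $u$ leave the cloud, and each has weight at most $\tau$. By Lemmas~\ref{covers}(i) and \ref{models}(ii), the cloud has total weight at least
\[\tau(D-N-\tau)+(r(Z)-\tau)(s-1-\tau).\]
As $D-N\ge s-1+i$, this is at least $i(s-1)$ by \eqref{aux}. Summing gives $\omega(P)\ge T$, a contradiction.
\end{proof}

\begin{lemma}\label{unique}
If two models $Z,Z'$ have a common vertex $b$ and $Z/b=Z'/b$, then $Z=Z'$.
\end{lemma}
\begin{proof}
Suppose not, and let $S,S'$ be cores of $Z,Z'$. Neither contains $b$. Put $h=g(Z/b)$. In $Z$ the vertex $b$ has at least $s-g(Z)+h$ neighbours in $S$, and likewise in $Z'$. By Lemma~\ref{budget}, these two numbers sum to at least $2s-t+2h>e+h=f_0(Z/b)$. So some $u\in S$ and $u'\in S'$ give the same vertex of $Z/b$, say $u'=\alpha u+\lambda b$ with $\alpha>0$. Since $u'\in Z$ lies in the span of the edge $ub$, we have $\lambda\ge0$. By symmetry $\lambda\le0$. Then $u$ and $u'$ are the same vertex, which lies in two clouds, a contradiction.
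\end{proof}

A \emph{port} of a model $Z$ is a vertex of $Z$ which does not lie in $P$ and has positive weight in $Z$. The next lemma is the source of the parity restriction.

\begin{lemma}\label{ports}
Let $b$ be a port of $Z$. There is exactly one model $Z'$ which has $-b$ as a vertex and satisfies $Z'/(-b)=Z/b$. Moreover $-b$ is a port of $Z'$, and different ports of $Z$ give different models $Z'$.
\end{lemma}
\begin{proof}
Let $Z=Z(S)$ have rank $r$, and let $\beta\le r$ be the weight of $b$. The edges of $Z$ at $b$ have total weight at least $\beta(D-2-\beta)$. Each has weight at most $\beta$, and at most $t+1+r-4\eps$ of them end outside $S$. So the edges $ub$ with $u\in S$ have total weight at least
\[\beta(D-3-\beta-t-r+4\eps)>2\beta(t-r).\]
Each such edge contains an edge $uu'$ of $P$ with the same weight, where $u'$ is in the relative interior of $ub$. The vertices $u'$ are distinct, and none is in the cloud of $Z$.

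A large vertex therefore receives weight at most $\beta$ from these edges. A cloud of rank $r'$ which receives at most $\max\{\beta,r'\}+1$ of the edges receives weight at most
\[\min\{\beta,r'\}\bigl(\max\{\beta,r'\}+1\bigr)\le2\beta r'.\]
By Lemma~\ref{budget}, the cloud of some model $Z'\ne Z$, of rank $r'$, must receive $q\ge\max\{\beta,r'\}+2$ of the edges. Call them $u_iu_i'$.

Each $u_iu_i'$ extends to an edge $u_i'b_i$ of $Z'$. The planes $\Pi_i$ spanned by these edges meet pairwise in the line $\R b$, and together span at most $q+1$ dimensions. If the $2q$ vertices $u_i',b_i$ were distinct, they would have $q-1>g(Z')$ independent linear dependences, which is impossible. So two of them coincide, and lie on $\R b$. No $u_i'$ lies on that line, so some $b_i=\pm b$. Now $u_i'$ is a positive combination of $u_i$ and $b$, while $u_i$ is a positive combination of $u_i'$ and $b_i$. Hence $b_i=-b$, and $-b\notin P$. Every edge $\Pi_l\cap Z'$ contains the vertex $-b$, so $b_l=-b$ for all $l$.

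Thus $Z/b$ and $Z'/(-b)$ have $q$ common vertices, and at the $l$th of them both have the vertex figure $P/u_lu_l'$. A facet of either polytope omits fewer than $q$ vertices. It therefore contains one of these, and its inequality defines a facet of the other polytope. So $Z/b=Z'/(-b)$, and $-b$ is a port of $Z'$ with weight $\beta$. Uniqueness follows from Lemma~\ref{unique}.

Finally, suppose that a port $c$ of $Z$ gives the same $Z'$. Then $c\in Z$ and $-c\in Z'\subseteq Z+\R b$. Since $Z/b$ is pointed, $c$ is the vertex $b$.
\end{proof}

So the ports come in pairs, which we call \emph{joints}. Two models share at most one joint. Let $\beta(Z,Z')$ be the weight of its ports, or $0$ if there is no joint. Then $\beta(Z,Z')\le\min\{r(Z),r(Z')\}$.

\begin{lemma}\label{large}
Let $L$ be large. The map $Z\mapsto Z/L$ is an injection from the models of $P$ which have $L$ as a vertex into the models of $P/L$. Its image contains every model $Y$ with $g(Y)+\eps\ge1$.
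\end{lemma}
\begin{proof}
Let $L$ be a vertex of $Z=Z(S)$, and put $Y=Z/L\supseteq P/L$. By Lemma~\ref{budget}, $g(Y)\le g(Z)\le t-1-\eps<t'$. The number of neighbours $u\in S$ of $L$ in $Z$ is at least
\[s-g(Z)+g(Y)\ge g(Y)+t+4>g(Y)+t'+2 .\]
Each $Lu$ is an edge of $P$, and is a small vertex of $P/L$ at which $Y$ agrees with $P/L$. By Lemmas~\ref{cores} and \ref{recognise}, $Y$ is a model. Injectivity is Lemma~\ref{unique}.

Conversely, let $Y$ be a model of $P/L$ with $g(Y)+\eps\ge1$. We claim that more than $t$ of the edges $Lu$ in its cloud have positive weight in $P$. This is clear if $\eps=1$. If $\eps=0$, then $Y$ is not a simplex, so by Lemma~\ref{models}(i) its cloud contains a nonsimple vertex $y$ of $P/L$. The excess degree of $y$ is at most $t$, so it has at least $e-3-t$ nonsimple neighbours, by Lemma~\ref{covers}(i). At most $t'-1=t$ of them are outside the cloud. So the cloud contains at least $e-2t-2>t$ nonsimple vertices, as claimed.

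Two of these vertices $u$ must lie in the cloud of the same model $Z$ of $P$. By Remark~\ref{twoedges}, $L$ is a vertex of $Z$. The models $Z/L$ and $Y$ share a small vertex, and so are equal.
\end{proof}

\begin{corollary}\label{count}
If $\eps=1$ and $P$ has $E$ joints, then
\[f_0(P)=\sum_Zf_0(Z)-2E-\sum_Lm(L).\]
\end{corollary}
\begin{proof}
All weights are positive. So $\sum_Zf_0(Z)$ counts each small vertex once, each of the $2E$ ports once, and each large vertex $m(L)+1$ times.
\end{proof}

\section{A formula for the excess degree}

Now let $P$ be a $(0,t)$-light $d$-polytope. For a large vertex $L$, let $E(L)$ be the number of joints of $P/L$, so that $E(L)\le\binom{m(L)+1}2$. An edge $LL'$ is a large vertex of $P/L$ exactly when $g(P/LL')\ge s$. In that case $L'$ is large too, and we call the edge \emph{large}. The number $m(LL')$ depends only on the $(1,t)$-light polytope $P/LL'$, so it is the same from either end. By Lemmas~\ref{budget} and \ref{large},
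\[1\le m(LL')\le\min\{m(L),m(L')\}.\]
For all other pairs of large vertices, put $m(LL')=0$.

\begin{theorem}\label{formula}
With sums over models $Z$, large vertices $L$, and unordered pairs of these,
\[\xi(P)=\sum_Z\xi(Z)+d\sum_Lm(L)-2\sum_{\{Z,Z'\}}\beta(Z,Z')-2\sum_LE(L)-2\sum_{\{L,L'\}}m(LL').\]
\end{theorem}
\begin{proof}
A nonsimple vertex of a model is in its cloud, or is a port, or is a large vertex of $P$. By Lemma~\ref{large}, the excess degrees of $L$ in the various models of $P$ sum to $\sum_Yg(Y)$, where $Y$ runs over the models of $P/L$. Hence
\[\sum_Z\xi(Z)=\sum_{v\text{ small}}\xi(v)+2\sum_{\{Z,Z'\}}\beta(Z,Z')+\sum_L\sum_Yg(Y).\]
Since $f_0(Y)=d+g(Y)$, Corollary~\ref{count} gives
\[\xi(L)=f_0(P/L)-d=d\,m(L)+\sum_Yg(Y)-2E(L)-\sum_{L'}m(LL').\]
Sum over $L$ and combine the two identities.
\end{proof}

Two extreme cases will be handled by the $g$-theorem.

\begin{lemma}\label{simple}
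Let $n$ be $f_0(G)-d$ for a simple $(d-1)$-polytope $G$, or $f_0(G)$ for a simple $(d-3)$-polytope $G$. If $n<(t+1)(d-t-2)$, then $n=k(d-k-1)+2\Delta$, where $0\le k\le t$, $0\le\Delta\le\binom k2$ and $\Delta\notin[1,k-3]$.
\end{lemma}
\begin{proof}
By \eqref{gthm}, $n$ is a sum of positive terms $d-2i_1,\dots,d-2i_k$ with $1\le i_1\le\dots\le i_k$. Here each $i\ge1$ occurs $\gamma_i$ times in the first case, and $\gamma_{i-1}$ times in the second. No value is skipped, so $j-i_j$ is nonnegative and nondecreasing. If $k>t$, the first $t+1$ terms would sum to at least $(t+1)(d-t-2)$. So $k\le t$, and $\Delta=\sum_j(j-i_j)$.

We may assume that $k\ge3$. If $i_3=3$, then $\gamma_1=1$, no value is repeated, and $\Delta=0$. Otherwise $j-i_j\ge1$ for all $j\ge3$, and $\Delta\ge k-2$.
\end{proof}

\begin{theorem}\label{range}
Let $t\ge0$ and $d\ge3t+4$, and let $P$ be a $d$-polytope with $\xi(P)<(t+1)(d-t-2)$. Then $\xi(P)=k(d-k-1)+2\Delta$ for some integers with
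\[0\le k\le t,\qquad0\le\Delta\le k(k+1),\qquad\Delta\notin[1,k-3].\]
\end{theorem}
\begin{proof}
The polytope is $(0,t)$-light. Put $k=\sum r(Z)+\sum m(L)$, which is at most $t$. Abbreviate $r(Z),r(Z'),m(L),m(L')$ to $r,r',m,m'$. Theorem~\ref{formula} says that $\xi(P)=k(d-k-1)+2\Delta$, where
\begin{align*}
\Delta={}&\sum_Z\frac{\xi(Z)-r(d-r-1)}2+\sum_{\{Z,Z'\}}\bigl(rr'-\beta(Z,Z')\bigr)+\Bigl(\sum_Zr\Bigr)\Bigl(\sum_Lm\Bigr)\\
&+\sum_L\Bigl(\binom{m+1}2-E(L)\Bigr)+\sum_{\{L,L'\}}\bigl(mm'-m(LL')\bigr).
\end{align*}
Since $Z$ has $d+r+1$ vertices, every term is a nonnegative integer. Also $\xi(Z)\le r(d+r+1)$, so $\xi(P)\le k(d+k+1)$, that is, $\Delta\le k(k+1)$.

Suppose that $1\le\Delta\le k-3$. There cannot be both models and large vertices, since the product term would then be at least $k-1$. If some $r$ or $m$ has a value $a$ with $2\le a\le k-1$, the pairs involving it contribute at least $(a-1)(k-a)\ge k-2$. Four cases remain. In each we reach a contradiction, or else Lemma~\ref{simple} supplies a representation of the required kind.

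\emph{Case 1: a single model, of rank $k$.} Then $\xi(P)=\xi(Z)$, contrary to Theorem~\ref{lbt}.

\emph{Case 2: a single large vertex $L$.} All other vertices are simple, so $P/L$ is simple and $\xi(P)=f_0(P/L)-d$. Apply Lemma~\ref{simple}.

\emph{Case 3: $k$ models of rank 1.} Each model has $d+2$ vertices, with an essentially unique linear dependence. Its positive and negative parts $A,B$ each have at least two members. Call the model \emph{square} if $|A|=|B|=2$, that is, if it is $M(2,d-2)$. Then $\Delta$ is at least the number of non-square models plus the number of pairs without a joint.

A port $b$ of $Z$ is adjacent to all other vertices of $Z$, and the dependence of $Z/b$ is obtained by deleting $b$. For a square model, let $\Lambda(Z)$ be the span of its $d-2$ nonsimple vertices. This contains each port $b$, and is the preimage of the span of the nonsimple vertices of $Z/b$. So square models which share a joint have the same $\Lambda$.

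Let there be $p$ square models and $q=k-p$ others. Since $q\le\Delta$, we have $p\ge3$. Suppose that a non-square model is joined to a square one by its port $b$. Then, say, $|A|=2$, $|B|=3$ and $b\in B$, and the subspace $\Lambda$ of the square model contains no other member of $B$. So a non-square model is joined to at most three square ones, and no two of those share a joint.

Assume that $q\ge1$. If no non-square model is joined to two square ones, then $\Delta\ge q+q(p-1)\ge k-1$. Otherwise $\Delta\ge q+q(p-3)+1\ge k-2$. Hence $q=0$.

Fewer than $k-1$ pairs lack a joint, so the joints connect all the models, and they have a common $\Lambda$. Then $G=P\cap\Lambda$ is a $(d-3)$-face of weight 1 containing all nonsimple vertices of $P$. These have excess degree 1, so $G$ is simple by Lemma~\ref{covers}(ii), and $\xi(P)=f_0(G)$. Apply Lemma~\ref{simple}.

\emph{Case 4: $k$ large vertices, each with $m=1$.} By Lemma~\ref{large}, both models of $P/L$ are simplices. So the small vertices of $P/L$ are simple, and every edge of $P$ with positive weight is large. There are fewer than $d-1$ large vertices in $P/L$, so by Balinski's theorem some edge joins its two clouds. This edge extends to a port, so $E(L)=1$. Thus $\Delta$ is the number of pairs of large vertices not joined by a large edge.

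Let $L',L''$ be such a pair, and suppose that $L$ is joined to both by large edges. Then $LL'$ and $LL''$ are vertices of both models of $P/L$. As the models are simplices, these two vertices form a triangular face of $P/L$ with each small vertex. Hence the two edges span a 2-face of $P$ with at least $2s>d-2$ covers, which therefore has positive weight. If $L'L''$ were an edge, it would lie in this 2-face and be large. So it is not an edge.

By Remark~\ref{basic}(iii), there are at most two such vertices $L$, and if there are two, they are nonadjacent. If there are two, then $\Delta\ge1+(k-4)+1$. If there are fewer, then $\Delta\ge1+(k-3)$. Either way $\Delta\ge k-2$, a contradiction.
\end{proof}

\section{Excess degree 13 in dimension 9}

One value with $\Delta<0$ lies outside the range of Theorem~\ref{range}.

\begin{lemma}\label{nine}
No $9$-polytope has excess degree $13$.
\end{lemma}
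\begin{proof}
Let $P$ be such a polytope, and use weights with $\eps=0$. By Lemma~\ref{covers}(i), a vertex of weight $x$ and the other ends of its edges of positive weight have total weight at least $x(8-x)$. So no vertex has weight 3, 4 or 5. A vertex of weight 1 lies on at least six edges of positive weight. For every vertex $v$, the number $\xi(P/v)$ is even and at most $13-\xi(v)$.

If $\xi(v)=2$, then $\xi(P/v)=10$ and $P/v=M(3,5)$, by Theorem~\ref{lbt}. So $v$ lies on exactly five edges of positive weight, each of weight 2. Their six endpoints must all have weight 2, leaving one vertex of weight 1. That vertex is joined to $v$ by a sixth edge of positive weight, a contradiction.

If $\xi(v)=7$, then $\xi(P/v)\le6$, so $P/v$ is a prism by Theorem~\ref{lbt}. All edges at $v$ then have weight 0. But the remaining vertices have total weight 6, whereas $x(8-x)\ge7$ for $1\le x\le6$.

If $\xi(v)=6$, then $\xi(P/v)=6$ and $P/v=M(7,1)$. So $v$ has a neighbour of weight 6, and the one remaining nonsimple vertex has too few nonsimple neighbours. If $8\le\xi(v)\le12$, there is again a vertex of weight 1 with fewer than six nonsimple neighbours. If $\xi(v)=13$, then $P/v$ is a simple 8-polytope with 22 vertices, which \eqref{gthm} does not allow.

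So there are 13 nonsimple vertices, each of weight 1. By Lemma~\ref{covers}, each lies in a simple 6-face of weight 1. By \eqref{gthm}, such a face has 7 or 12 vertices. If it had 12, the thirteenth vertex would be joined to one of them, $v$, by an edge of positive weight. Then $\xi(P/v)=7$, which is odd. So all these faces are simplices.

Fix one of them, $S$. Any other one meets $S$, and shares at least three vertices with it, because a common vertex has degree 10. So each of the six nonsimple vertices outside $S$ has at least three neighbours in $S$. Choose $u\in S$. It has only four neighbours outside $S$, so one of the six, $z$, is not adjacent to $u$. For each neighbour $v\in S$ of $z$ we have $w(vu)=w(v)$, so $vu$ and $vz$ span a 2-face. This contradicts Remark~\ref{basic}(iii).
\end{proof}

\section{The gaps in every dimension}

We begin with constructions. Part (i) is taken from \cite[\S3]{PUY18}, and the greedy choice in part (iii) is similar to an argument in \cite{BL}.

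\begin{lemma}\label{examples}
Let $d\ge4$, $k\ge1$ and $0\le\Delta\le k(k+1)$. Then $k(d-k-1)+2\Delta\in\Xi(d)$ in each of the following cases.
\begin{enumerate}[(i)]
\item $\Delta>\binom{k-1}2$.
\item $2k<d$, and $\Delta=\sum_{i<j}a_ia_j$ for some partition $(a_i)$ of $k$ or of $k-1$.
\item $2k<d$ and $\Delta\ge k(\sqrt{6k}+4)$.
\item $2k<d$, $k\le7$ and $\Delta\ge k-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $v\ge6$, there are 4-polytopes with $v$ vertices and any number of edges from $2v+2$ to $\binom v2$ \cite[\S10.4]{Gru}. Take $v=k+5$. The $(d-4)$-fold pyramids over them have excess degrees $(d-4)k+x$, for all even $x\in[4,k(k+5)]$.

(ii) For $i\ge1$, let $\gamma_i$ be the number of parts of size at least $i$. For a partition of $k$, take the pyramid over a simple $(d-1)$-polytope with this $M$-sequence. Its excess degree is $\sum_ja_j(d-1-a_j)$. For a partition of $k-1$, take the Cartesian product of a square pyramid and a simple $(d-3)$-polytope $G$ with this $M$-sequence. Its excess degree is $f_0(G)=d-2+\sum_ja_j(d-3-a_j)$. Both numbers equal $k(d-k-1)+2\sum_{i<j}a_ia_j$.

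(iii) By (i) we may assume that $\Delta\le\binom k2$. Put $h=\lceil\sqrt{6k}\,\rceil+3$. Then $hk\le\Delta$, so $h<k$ and $\binom k2-\Delta\le\binom{k-h}2$. Write $\binom k2-\Delta=\binom a2+c$, with $1\le a\le k-h$ and $0\le c<a$. By Gauss's theorem on sums of three triangular numbers, $c=\binom{a_1}2+\binom{a_2}2+\binom{a_3}2$ with all $a_i\ge1$. Since $\sum(a_i-1)^2\le2k$, we have $a_1+a_2+a_3\le h$. Complete $a,a_1,a_2,a_3$ to a partition of $k$ with parts equal to 1, and apply (ii).

(iv) Part (i) and the partitions of $k-1$ give all cases except $(k,\Delta)=(6,5)$, $(7,6)$, $(7,10)$ and $(7,7)$. The first three come from the partitions $5+1$, $6+1$ and $5+2$. For the last, take the product of a 6-simplex and a bipyramid over a $(d-7)$-simplex. Its excess degree is $7(d-6)$.
\end{proof}

\begin{theorem}\label{main}
Let $d\ge3$, let $n$ be eligible with level $k$, and write $n=k(d-k-1)+2\Delta$.
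\begin{enumerate}[(i)]
\item If $\Delta<0$, then $n\notin\Xi(d)$.
\item If $1\le\Delta\le k-3$, and $(d,n)$ is neither $(13,34)$ nor $(15,42)$, then $n\notin\Xi(d)$.
\item If $\Delta\ge0$ and $\Delta\notin[1,k-3]$, then $n\in\Xi(d)$, provided that at least one of the following holds: $k\le7$; $d\le36$; $\Delta=0$; $\Delta\ge k(\sqrt{6k}+4)$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $k\ge2$, minimality of the level gives $n\ge(k-2)(d+k-1)+2$, that is,
\begin{equation}\label{level}
\Delta\ge k^2-k+2-d .
\end{equation}

(i) Here $k\ge1$ and $n<k(d-k-1)$. If $d\ge3k+1$ and $n\in\Xi(d)$, then Theorem~\ref{range} with $t=k-1$ shows that $n$ has level below $k$, a contradiction. The condition $d\ge3k+1$ is automatic for $k=1$. For $k\ge2$, \eqref{level} gives $d\ge k^2-k+3$. This leaves only $k=2$ with $d=5$ or 6, and $k=3$ with $d=9$. For $d=5$ we have $n=2$, which Theorem~\ref{range} excludes with $t=0$. For $d=6$ there is no such $n$. For $d=9$ we have $n=13$, and Lemma~\ref{nine} applies.

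(ii) Here $k\ge4$, and \eqref{level} gives $d\ge k^2-2k+5>4k-4$. Hence $n<(k+1)(d-k-2)$. Moreover $d\ge3k+4$, unless $k=4$ and $d\in\{13,14,15\}$. In those cases $n=4d-18$. This has level 3 when $d=14$, and the other two cases are the stated exceptions. In all other cases Theorem~\ref{range} applies with $t=k$. If $n\in\Xi(d)$, the representation it supplies must use $k$ itself, by minimality of the level. So $\Delta\notin[1,k-3]$.

(iii) For $d=3$, pyramids over polygons realise every $n$. Level 0 contains only $n=0$. So let $d\ge4$ and $k\ge1$.

If $d\le2k$ and $k\ge3$, then \eqref{level} gives $\Delta\ge2\binom{k-1}2>\binom{k-1}2$. If $d=4$ and $k=2$, then $n\ge8$ and $\Delta\ge3$. If $d\le36$ and $k\ge8$, then $\Delta\ge k^2-k-34>\binom{k-1}2$. Lemma~\ref{examples}(i) covers all of these. In the remaining cases $2k<d$, and one of Lemma~\ref{examples}(ii)--(iv) applies.
\end{proof}

\begin{corollary}\label{asymptotics}
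Let $\kappa=\sqrt d$ for odd $d$, and $\kappa=\sqrt{d/2}$ for even $d$. The number of gaps is $\frac23\kappa^3+O(d^{5/4})$, and the largest gap is $\kappa d+O(d^{5/4})$.
\end{corollary}
\begin{proof}
Among the numbers of level $k\ge2$, the least value of $\Delta$ is $k^2-k+2-d$ for odd $d$, and $k^2+1-d/2$ for even $d$. In both cases it is $k^2-\kappa^2+O(k)$. So Theorem~\ref{main}(i) supplies
\[\sum_{k\le\kappa}(\kappa^2-k^2)+O(\kappa^2)=\tfrac23\kappa^3+O(d)\]
gaps, and they occur at levels as high as $\kappa-O(1)$. By Theorem~\ref{main}(iii), level $k$ contains $O(k^{3/2})$ further gaps. It contains none once $k>\kappa+C\sqrt\kappa$, for a suitable constant $C$. Finally, a number of level $k=O(\kappa)$ equals $kd+O(d)$.
\end{proof}

\section{What remains}

We have not determined $\Xi(d)$ for every $d$. Theorem~\ref{main} leaves $O(d^{5/4})$ values undecided. Apart from $34$ in dimension 13 and $42$ in dimension 15, they all occur for $d\ge37$, and satisfy $k\ge8$ and $k-2\le\Delta<k(\sqrt{6k}+4)$. For large $d$, we do not know whether $8d-54$, which has $k=8$ and $\Delta=9$, is an excess degree. We expect further gaps in this range. The expression for $\Delta$ in the proof of Theorem~\ref{range} remains valid there, and seems the natural place to look for them.

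\end{document}
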